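\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ff}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cl}{\operatorname{cl}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{Theorem}{Theorem}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Lemma}[Theorem]{Lemma}

\title{On the exponent in Ulam's decomposition problem for hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $k$ families of $r$-subsets of $[n]$, all of the same size, we want to split each of them into $U$ parts so that corresponding parts are isomorphic. How large must $U$ be in the worst case? Chung, Erd\H os and Graham asked this in 1982, following a question of Ulam. For $r>k$ their bounds differ by a factor of at least $n$. We show that for all $r>k\ge100$ the answer is $n^u$ up to a polylogarithmic factor, where
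$$u=\frac{(k-1)(r-1)(r-c)}{k(r-c)-1},\qquad c=\Big\lfloor\frac{r-1}{k}\Big\rfloor.$$
For $3\le k<100$ and $r>k$ we find the exponent up to an error smaller than $1/k$. The proof uses the Delta-system method.
\end{abstract}

\section{Introduction}

We write $[n]$ for $\{1,\ldots,n\}$ and $\binom{[n]}{r}$ for the set of its $r$-element subsets. We identify an $r$-uniform hypergraph with its {\it family} of edges, so isolated vertices play no role. A {\it common subfamily} of $\ff_1,\ldots,\ff_k$ is a family that has an isomorphic copy in each $\ff_b$.

Ulam proposed to measure the similarity of structures by the number of pairwise isomorphic pieces into which they can be cut. For families $\ff_1,\ldots,\ff_k\subset\binom{[n]}{r}$ of equal size, let $U(\ff_1,\ldots,\ff_k)$ be the least $U$ for which there are partitions $\ff_b=\ff_{b,1}\sqcup\ldots\sqcup\ff_{b,U}$ with $\ff_{1,j}\cong\ldots\cong\ff_{k,j}$ for every $j$. Let $U_k(n,r)$ be the maximum of this quantity over all such $k$-tuples.

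The case of graphs is well understood. Chung, Erd\H os, Graham, Ulam and Yao \cite{CEGUY} proved that $U_2(n,2)=\frac23n+o(n)$. Chung, Erd\H os and Graham \cite{CEG1} showed that $U_k(n,2)=\frac34n+o(n)$ for every fixed $k\ge3$. In \cite{CEG2} they turned to hypergraphs and raised the following problem, which is also in the collection of Erd\H os's problems \cite{CG}:
\begin{quote}
determine $U_k(n,r)$ for fixed $k,r$ and $n\to\infty$.
\end{quote}
They showed that $U_2(n,r)=\Theta(n^{r/2})$ for even $r$. For $k,r\ge3$ their estimates place the exponent of $n$ between $r-1-r/k$ and $r-1-1/k$. This paper treats the case $r>k$, which is exactly when this interval has length at least $1$. We know of no later work that narrows it.

A related question, due to Chung and Erd\H os \cite{CE}, asks for the largest {\it unavoidable} hypergraph, that is, the largest common subfamily of {\it all} families in $\binom{[n]}r$ of a given size. It was solved up to a constant factor for $r=3$ in \cite{CE}, and for $r=4$ by Buci\'c, Dragani\'c, Sudakov and Tran \cite{BDST}. Both solutions use generalized stars, which are iterated sunflowers. For every $r$, Brada\v c, Buci\'c and Sudakov \cite{BBS} found the order of the Tur\'an number of a sunflower with an arbitrary number of petals. Stars will be important for us as well. The difference is that with only $k$ families we may adjust the star to the families, and we may also superimpose the families at random.

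Our tool is the Delta-system method of F\"uredi \cite{F} and Frankl and F\"uredi \cite{FF}; see the survey \cite{Kup}. We follow the scheme that Kupavskii and Shubin \cite{KS} used for supersaturation in the Erd\H os--S\'os problem, building on work of Jiang and Longbrake \cite{JL}. One passes to homogeneous subfamilies with diverse links and reads their properties off an intersection-closed family on the set of parts. One then shows that two exceptional pieces cannot coexist, because their interaction alone would give the desired count. In our setting the intersection structure is replaced by a scale of such structures, one for each degree of diversity.

\subsection{Results}

Throughout, $k$ and $r$ are fixed, $n$ is large and logarithms are natural. We write $x\lesssim y$ if $x\le y(\log n)^C$ for some $C=C(k,r)$.

We begin with the standard reduction to common subfamilies. Let $\mu(m)$ be the largest number such that any $k$ families in $\binom{[n]}r$ of size $m$ have a common subfamily of size $\mu(m)$.

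\begin{Claim}\label{greedy}
Let $D=\max_{m\ge1} m/\mu(m)$. Then $D\le U_k(n,r)\le Dr\log n+1$.
\end{Claim}

\begin{proof}
Each part of a decomposition is a common subfamily, which gives the first inequality. For the second, repeatedly remove from each family a copy of a largest common subfamily. After $j$ steps, at most $n^r(1-1/D)^j$ sets remain in each family.
\end{proof}

Put
$$c=\Big\lfloor\frac{r-1}k\Big\rfloor,\qquad u(s)=\frac{(k-1)(r-1)s}{ks-1}=\Big(1-\frac1k\Big)\Big(r-1+\frac{r-1}{ks-1}\Big).$$

\begin{Theorem}\label{thm2}
Fix integers $r>k\ge3$. Then
$$n^{u(r-c)}\lesssim U_k(n,r)\lesssim n^{u(\lceil r/2\rceil)}.$$
\end{Theorem}

The fraction $\frac{r-1}{ks-1}$ exceeds $1/k$ for $s=r-c$ and is at most $2/k$ for $s=\lceil r/2\rceil$. Hence the two exponents differ by less than $1/k$, whatever the value of $r$. The upper bound is the easy part: it combines the random superposition from \cite{CEG2} with the sunflower bound of \cite{BBS}, which we rederive up to logarithms.

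Our main result closes the remaining gap.

\begin{Theorem}\label{thm3}
Fix integers $r>k\ge100$. Then
$$n^{u(r-c)}\lesssim U_k(n,r)\lesssim n^{u(r-c)}.$$
\end{Theorem}

The constant $100$ is not optimized. We do not determine the exact exponent for $k<100$, and we do not determine the power of the logarithm.

Section~\ref{sec2} contains the tools and an outline of the argument. Theorem~\ref{thm2} is proved in Section~\ref{sec3}, and Theorem~\ref{thm3} in Section~\ref{sec4}.

\section{Preliminaries}\label{sec2}

Let $\cG$ be an $r$-partite family with parts $\Omega_1,\ldots,\Omega_r$. For $F\in\cG$ and $J\subset[r]$ put $F_J=F\cap\bigcup_{i\in J}\Omega_i$. The {\it link} of a set $S$ is $\cG(S)=\{F\setminus S:S\subset F\in\cG\}$.

We need a version of F\"uredi's structural theorem \cite{F} that controls the sizes of all links, at the cost of a polylogarithmic factor. Statements of this kind are standard.

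\begin{Lemma}\label{reg}
There is $C=C(r)\ge1$ such that the following holds with $L=(\log n)^C$. Every nonempty $\ff\subset\binom{[n]}r$ contains an $r$-partite family $\cG$ such that $|\cG|\ge|\ff|/L$ and $|\cG(F_J)|\le L|\cG(F'_J)|$ for all $J\subset[r]$ and $F,F'\in\cG$.
\end{Lemma}

\begin{proof}
Start with an $r$-partite subfamily of size at least $r!r^{-r}|\ff|$, and go through all $J\subset[r]$ in turn. At step $J$, group the current sets $F$ by the dyadic interval $[d,2d)$ that contains the size of the current link of $F_J$. Keep the largest group, and call its parameter $d_J$. From then on there are at most $|\ff|/d_J$ distinct sets $F_J$, and their links have size less than $2d_J$. At the end at least $|\ff|/L_0$ sets remain, where $L_0$ is polylogarithmic.

Now, as long as some $F_J$ has a nonempty link of size less than $d_J/(2^{r+1}L_0)$, delete all sets containing $F_J$. This removes at most $|\ff|/(2L_0)$ sets in total, and what remains is as required.
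\end{proof}

Take such a family $\cG$ and a uniformly random $F\in\cG$. Let $h(J)$ be the Shannon entropy of $F_J$ divided by $\log n$, and define the {\it defect}
$$f(J)=|J|-h(J),\qquad f(Y\mid X)=f(X\cup Y)-f(X).$$
We write $f(i\mid X)$ for $f(\{i\}\mid X)$. By the basic properties of entropy, $f(\emptyset)=0$, $0\le f(i\mid X)\le1$, and $f(Y\mid X)$ does not decrease when $X$ grows while staying disjoint from $Y$. Also, $|\cG|=n^{r-f([r])}$.

The probabilities of the possible values of $F_J$ are within a factor $L$ of each other, and $n^{-h(J)}$ is a weighted geometric mean of them. So each is within a factor $L$ of $n^{-h(J)}$. Consequently, for every possible value $S$ of $F_J$ we have
\begin{equation}\label{link}
|\cG(S)|\ge L^{-1}n^{r-f([r])-|J|+f(J)}.
\end{equation}
Moreover, for $i\notin J$ and every $x\in\Omega_i$ covered by $\cG(S)$,
\begin{equation}\label{div}
L^{-2}n^{f(i\mid J)-1}\le\frac{|\cG(S\cup\{x\})|}{|\cG(S)|}\le L^2n^{f(i\mid J)-1}.
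\end{equation}
The right inequality says that the link is diverse in the part $\Omega_i$. The left one shows that it covers at most $L^2n^{1-f(i\mid J)}$ elements of $\Omega_i$.

For $\lambda>0$, call $Y\subset[r]$ {\it $\lambda$-closed} if $f(i\mid Y)\le\lambda$ for all $i\notin Y$. A $\lambda$-closed set is $\lambda'$-closed for all $\lambda'\ge\lambda$, and an intersection of $\lambda$-closed sets is $\lambda$-closed. The smallest $\lambda$-closed set containing $X$ is denoted by $\cl_\lambda(X)$. It is obtained from $X$ by adding elements one at a time, each of which increases $f$ by more than $\lambda$.

To find closed sets of a prescribed size we use a result of Frankl and Katona. We include its short proof.

\begin{Theorem}[Frankl and Katona, \cite{FK}]\label{FK}
Let $D_1,\ldots,D_m$ be subsets of $D$, not necessarily distinct. Suppose that, for each $j\in[m]$, no $j$ of them have exactly $j-1$ common elements. Then $m\le|D|$.
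\end{Theorem}

\begin{proof}
We use induction on $|D|$. All $D_i$ are nonempty. Let $d(x)$ be the number of indices $i$ with $x\in D_i$. For $x\in D_i$, the sets $(D_i\cap D_j)\setminus\{x\}$ with $j\ne i$ and $x\in D_j$ satisfy the hypothesis inside $D_i\setminus\{x\}$. Thus $d(x)\le|D_i|$, and
$$m=\sum_i\sum_{x\in D_i}\frac1{|D_i|}\le\sum_i\sum_{x\in D_i}\frac1{d(x)}\le|D|.\qedhere$$
\end{proof}

Part (a) of the next lemma is the rank argument of Frankl and F\"uredi \cite{FF}, stated for defects. Part (b) describes the obstruction when (a) does not apply.

\begin{Lemma}\label{closed}
Let $X\subset V\subset[r]$, where $V$ is $\lambda$-closed. Let $|X|\le y\le|V|$, and put $s=y-|X|$ and $g=f(V\mid X)$. Suppose that there is no $\lambda$-closed set $Y$ of size $y$ with $X\subset Y\subset V$.
\begin{itemize}
\item[(a)] We have $g>\lambda\min\{s+1,|V|-y\}$.
\item[(b)] If $\lambda=3/4$, $s\ge1$ and $g\le(|V|-y+1)/14$, then some $W\subset V\setminus X$ of size $s+1$ satisfies $f(W\mid X)\ge\frac23(s+1)$.
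\end{itemize}
\end{Lemma}

\begin{proof}
Clearly $y<|V|$. Let $B\subset V\setminus X$ be inclusion-minimal with $\cl_\lambda(X\cup B)=V$, and put $D=V\setminus(X\cup B)$. Then $g\ge\lambda|D|$, with strict inequality if $D\ne\emptyset$. By minimality, $\cl_\lambda(X\cup B')\cap B=B'$ for each $B'\subset B$.

Suppose that $B'\subset B$ has size $s+1$, and consider the sets $C_v=\cl_\lambda(X\cup B'\setminus\{v\})$ for $v\in B'$. The intersection of any $j$ of them is $\lambda$-closed and has exactly $y+1-j$ elements outside $D$. Hence it cannot have exactly $j-1$ elements in $D$. Theorem~\ref{FK}, applied to the sets $C_v\cap D$, gives
\begin{equation}\label{many}
|\cl_\lambda(X\cup B')\cap D|\ge s+1.
\end{equation}
If $|B|\le s$, then $|D|\ge|V|-y$. Otherwise $|D|\ge s+1$ by \eqref{many}. This proves (a).

In (b) we have $|D|\le4g/3<|V|-y$, and so $|B|\ge s+1$. Also $|V\setminus X|\ge14g$, and so $|B|\ge12g$. Add the elements of $B$ to $X\cup D$ one by one, and let $B'$ consist of $s+1$ elements with the smallest increments of $f$. The increments sum to at most $g$, so $f(B'\mid X\cup D)\le(s+1)/12$. By \eqref{many}, we may let $W\subset D$ be the first $s+1$ elements added when forming $\cl_\lambda(X\cup B')$. Then
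\begin{align*}
f(W\mid X)&=f(W\cup B'\mid X)-f(B'\mid X\cup W)\\
&\ge f(W\mid X\cup B')-f(B'\mid X\cup D)\ge\Big(\frac34-\frac1{12}\Big)(s+1).\qedhere
\end{align*}
\end{proof}

Now let $\ff_1,\ldots,\ff_k\subset\binom{[n]}r$ have size $m\ge1$, where $r>k\ge3$. Apply Lemma~\ref{reg} to each of them. We get families $\cG_b$ with defects $f_b$, and we put
$$\gamma=\max_bf_b([r]),\qquad\text{so that}\qquad n^{r-\gamma}\ge m/L.$$
We say that an exponent $\tau$ is {\it attained} if $\cG_1,\ldots,\cG_k$ have a common subfamily of size at least $n^\tau/L^{5r}$. Every $\tau\le0$ is attained. By Claim~\ref{greedy}, to prove that $U_k(n,r)\lesssim n^u$ it suffices to show that $r-\gamma-u$ is always attained.

We have two ways of producing common subfamilies. The first refines the random superposition used in \cite{CEG2}.

\begin{Lemma}\label{overlay}
Let $K_1,\ldots,K_k\subset[r]$ have the same size $j<r$. Let $s\ge0$ be an integer and $\eta\in[0,1]$. Suppose that for two values of $b$ there are at least $s$ elements $i\notin K_b$ with $f_b(i\mid K_b)\ge\eta$. Then the exponent
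$$r-k\gamma+\sum_{b=1}^kf_b(K_b)-j+s\eta$$
is attained.
\end{Lemma}

\begin{proof}
Let $\cH_b$ be the link of $F_{K_b}$ in $\cG_b$ for some $F\in\cG_b$. It is $(r-j)$-partite, and $|\cH_b|\ge L^{-1}n^{r-j-\gamma+f_b(K_b)}$ by \eqref{link}. Say that the two special indices are $1$ and $2$. By \eqref{div}, each of $\cH_1,\cH_2$ has $s$ parts in which it covers at most $L^2n^{1-\eta}$ elements.

Take $r-j$ disjoint sets, $s$ of size $\lfloor L^2n^{1-\eta}\rfloor$ and the others of size $n$. Map the parts of $\cH_1$ and of $\cH_2$ into them by independent random injections. The expected size of the intersection of the images is at least $|\cH_1||\cH_2|/(L^{2s}n^{r-j-s\eta})$, so $\cH_1,\cH_2$ have a common subfamily of that size.

Superimpose it in the same way with $\cH_3,\ldots,\cH_k$ in turn, now using sets of size $n$ only. The step with $\cH_b$ keeps at least a $|\cH_b|/n^{r-j}$ fraction of the sets. Finally, add $j$ common elements to all remaining sets. The total logarithmic loss is at most $L^{k+2s}$.
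\end{proof}

The second way is to embed a generalized star. A {\it flag with heights} $0=\alpha_0\le\ldots\le\alpha_a$ for a defect $f$ is a chain $S_0\subset\ldots\subset S_a=[r]$ with $S_{a-1}\ne[r]$ such that
\begin{equation}\label{flag}
f(i\mid S_j)\le1-\alpha_\ell+\alpha_j\qquad\text{whenever }j<\ell\text{ and }i\in S_\ell\setminus S_{\ell-1}.
\end{equation}

\begin{Lemma}\label{star}
Let $a\le4$. If $f_1,\ldots,f_k$ have flags with the same sizes $|S_0|,\ldots,|S_a|$ and the same heights $\alpha_0,\ldots,\alpha_a$, then $\alpha_a$ is attained.
\end{Lemma}

\begin{proof}
If $S_\ell=S_{\ell-1}$, we drop $S_\ell$ and $\alpha_\ell$. So assume that the inclusions are strict. Put $d_\ell=\lceil n^{\alpha_\ell-\alpha_{\ell-1}}/L^3\rceil$, and consider the rooted tree of depth $a$ in which each node of depth $\ell-1$ has $d_\ell$ children.

Fix $b$ and let $F\in\cG_b$ be uniformly random. Label the root by a sample of $F_{S_0}$. Given the label of a node of depth $\ell-1$, label its children by independent samples of $F_{S_\ell}$ conditioned on $F_{S_{\ell-1}}$ being that label. Two nodes of depth $\ell$ {\it clash} if their labels share an element of $\Omega_i$ for some $i\in S_\ell\setminus S_{\ell-1}$.

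Suppose that their last common ancestor has depth $j$. Given its label, their labels are independent and distributed as $F_{S_\ell}$ conditioned on $F_{S_j}$. By \eqref{div} and \eqref{flag}, they clash with probability at most $rL^2n^{\alpha_j-\alpha_\ell}$. For a given first node and a given $j$, the number of choices of the second node is
$$(d_{j+1}-1)d_{j+2}\cdots d_\ell\le8n^{\alpha_\ell-\alpha_j}/L^3.$$
Hence each node is involved in a clash with probability at most $32r/L=o(1)$.

Call a node {\it good} if it is involved in no clash and at least half of its children are good. By Markov's inequality and induction from the leaves, the root is good with probability $1-o(1)$. In that case there is a clash-free subtree with branching numbers $\lceil d_\ell/2\rceil$. The labels of its leaves form a subfamily of $\cG_b$ of size at least $n^{\alpha_a}/(2L^3)^4$. Its isomorphism type depends only on the numbers $d_\ell$ and $|S_\ell|$, and so does not depend on $b$.
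\end{proof}

\subsection{Sketch of the proofs}

For the lower bound, one family forces a common subfamily to have $c$ elements lying in all of its sets. A second family, a union of cliques, then forces it to have few vertices. The randomness of the others forces it to have hardly more sets than vertices.

The upper bound in Theorem~\ref{thm3} has to match this example exactly. We proceed as follows.
\begin{enumerate}
\item Superposition settles the case of large families, and a star with two levels settles the case of small ones. In the narrow range left over, it is enough to improve the exponent $r-k\gamma$ of plain superposition by $1/20$.
\item At most one family has parts of very small entropy, since two such families would give this improvement. That family dictates the bottom of our flag. By Lemma~\ref{closed}(b), the other families can follow it.
\item A rank argument lets us choose the bottom of each flag so that at least $c+1$ parts are still very diverse.
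\item At most one family has many parts that are not very diverse, for the same reason as in Step 2. That family dictates the top of the flag, and Lemma~\ref{closed}(a) completes the flags of the others.
\end{enumerate}

\section{Proof of Theorem 2}\label{sec3}

Put
$$\beta_0=\frac{r-1}{k(r-c)-1},\qquad\gamma_0=(r-c)\beta_0.$$
Then $u(r-c)=(k-1)\gamma_0$. Using $1\le c\le(r-1)/k$, we get
\begin{equation}\label{par}
r-k\gamma_0=1-\beta_0,\qquad\beta_0<\frac1{k-1},\qquad c<\gamma_0<\frac rk\le c+1.
\end{equation}

\subsection{The lower bound}

Families with a common kernel and unions of cliques are the usual obstructions to unavoidability \cite{CE,BDST}. We combine them with random families, choosing the parameters so that superposition gains nothing. Put $N=\lceil n^{1-\beta_0}\rceil$ and define the following independent random families.
\begin{itemize}
\item $\ff_1$ contains each $r$-set that includes $[c]$ independently with probability $n^{c-\gamma_0}$.
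\item $\ff_2$ consists of all $r$-subsets of $M=\lceil(n/N)^c\rceil$ independent uniformly random $N$-subsets of $[n]$, called {\it blocks}.
\item Each of $\ff_3,\ldots,\ff_k$ contains each $r$-set independently with probability $n^{-\gamma_0}$.
\end{itemize}

With high probability all these families have size $\Theta(n^{r-\gamma_0})$. For $b\ne2$ this is Chernoff's bound. For $\ff_2$, note that $M(N/n)^r=o(1)$. Hence the expectation of $|\ff_2|$ is asymptotic to its trivial upper bound $M\binom Nr=\Theta(n^{r-\gamma_0})$, and Markov's inequality applies to the difference.

The number of blocks containing a given $c$-set is binomial with mean at most $2$. So with high probability every $c$-set lies in at most $\log n$ blocks.

Let $\cK$ be a common subfamily. Since it embeds into $\ff_1$, all its sets contain the $c$ elements that are mapped to $[c]$. Since it embeds into $\ff_2$, it then covers at most $v=\lceil N\log n\rceil$ elements. We may thus assume that $\cK\subset\binom{[v]}r$, that all its sets contain $[c]$, and that the embedding into $\ff_1$ fixes $[c]$.

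Put $\ell=\lceil N(\log n)^r\rceil$. The probability that some such family of size $\ell$ embeds in this way into $\ff_1$, and also into $\ff_3,\ldots,\ff_k$, is at most
$$\binom{v^{r-c}}{\ell}n^{kv}\,n^{(c-(k-1)\gamma_0)\ell}\le n^{kv}\Big(\frac{e\,v^{r-c}n^{c-(k-1)\gamma_0}}{\ell}\Big)^{\ell}.$$
By \eqref{par},
$$v^{r-c}n^{c-(k-1)\gamma_0}=O\big((\log n)^{r-c}n^{r-k\gamma_0}\big)=O\big(N(\log n)^{r-1}\big).$$
Also $kv\log n=o(\ell)$, so the probability tends to $0$.

Fix a suitable outcome and delete sets to make the sizes equal. Claim~\ref{greedy} gives
$$U_k(n,r)=\Omega(n^{r-\gamma_0}/\ell)\gtrsim n^{(k-1)\gamma_0}.$$

\subsection{The upper bound}

Put $s=\lceil r/2\rceil$. We first show that
\begin{equation}\label{two}
r-k\gamma\quad\text{and}\quad1-\gamma/s\quad\text{are attained.}
\end{equation}
The first exponent comes from Lemma~\ref{overlay} with all $K_b$ empty. It also covers the second one if $\gamma=0$, so we may assume that $0<\gamma<s$. Apply Lemma~\ref{closed}(a) with $X=\emptyset$, $V=[r]$, $y=s-1$ and $\lambda=\gamma/s$. Each $f_b$ has a $\lambda$-closed set of size $s-1$. Together with $[r]$ it forms a flag with heights $0$ and $1-\lambda$, and Lemma~\ref{star} applies.

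Let $\gamma_1=u(s)/(k-1)$, so that $r-k\gamma_1=1-\gamma_1/s$. If $\gamma\le\gamma_1$, then $r-k\gamma\ge r-\gamma-u(s)$. If $\gamma>\gamma_1$, then
$$1-\gamma/s\ge1-\gamma_1/s-(\gamma-\gamma_1)=r-\gamma-u(s).$$
In both cases $r-\gamma-u(s)$ is attained, which proves the theorem.

\section{Proof of Theorem 3}\label{sec4}

Only the upper bound remains to be proved. Let $r>k\ge100$, and put
$$\delta=\gamma-\gamma_0,\qquad\beta=\beta_0+\delta,\qquad\tau=1-\beta=r-\gamma-u(r-c).$$
Suppose, for a contradiction, that $\tau$ is not attained. When we discuss a single defect $f_b$, we omit the index.

\subsection{Narrowing the range of $\gamma$}

We have $r-k\gamma=\tau-(k-1)\delta$, so $\delta>0$ by \eqref{two}. Hence
\begin{equation}\label{budget}
\gamma\le(r-c)\beta.
\end{equation}
Since $\tau>0$, we have $\delta<1$ and $\gamma<r/50$. The second exponent in \eqref{two} then exceeds $1/2$, and so $\beta<1/2$.

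\begin{Claim}\label{small}
We have $\gamma>(r-4\gamma)\beta$.
\end{Claim}

\begin{proof}
Assume the opposite, and put $y=\lceil2\gamma\rceil$. Then $\gamma<(r-2y+2)\beta$. Fix one of the defects. By Lemma~\ref{closed}(a), it has a $\frac12$-closed set $Z$ of size $y-1$.

Let $S$ be the set of $i\notin Z$ with $f(i\mid Z)>\beta$. Since $f(Z\cup S)\ge\beta|S|$, we get
$$0\le f([r]\mid Z\cup S)<\beta(r-2y+2-|S|)=\beta(r-y-|Z\cup S|+1).$$
In particular, $|Z\cup S|\le r-y$. As $\beta<1/2$ and $\gamma\le y/2$, Lemma~\ref{closed}(a) gives a $\frac12$-closed set $Y\supset Z\cup S$ of size $r-y$. Then $Z\subset Y\subset[r]$ is a flag with heights $0,\frac12,\tau$. By Lemma~\ref{star}, $\tau$ is attained, a contradiction.
\end{proof}

A direct computation gives
$$(r-4\gamma)\beta-\gamma=\delta(r-4\gamma_0-4\beta-1)-(4\gamma_0-c)\beta_0.$$
The coefficient of $\delta$ is greater than $0.93r$, and $\gamma_0<r/k$. So Claim~\ref{small} implies $k\delta<4\beta_0/0.93<1/20$. By \eqref{par}, it follows that $k\gamma=r-1+\beta_0+k\delta<r-0.9$. Writing $\kappa=c+1-\gamma$, we obtain
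\begin{equation}\label{range}
1\le c<\gamma<\frac r{100},\qquad\beta<\frac{1.1}k,\qquad\frac{0.9}k<\kappa<1.
\end{equation}
Since $\tau<r-k\gamma+1/20$, whenever the assumptions of Lemma~\ref{overlay} hold we must have
\begin{equation}\label{nogain}
\sum_{b=1}^kf_b(K_b)-j+s\eta<\frac1{20}.
\end{equation}

\subsection{The bottom of the flag}

By \eqref{nogain} with $j=0$, $s=1$ and $\eta=3/4$, the empty set is $\frac34$-closed for all defects but at most one. Number the families so that it is $\frac34$-closed for every $f_b$ with $b\ne1$.

For $f_1$, put $T_1=\cl_{3/4}(\emptyset)$ and $t=|T_1|$. Then $f_1(T_1)\ge3t/4$, and so $t\le4\gamma/3$. Define a height $A$ and a set $Z_1\subset T_1$ as follows.
\begin{itemize}
\item If $t\le c$, put $A=0$ and $Z_1=T_1$.
\item If $t>c$, put $A=(t-c)/(4r)$ and $Z_1=\cl_{1-A}(\emptyset)$.
\end{itemize}
Note that $A<1/4$. Let $z=|Z_1|$.

\begin{Claim}\label{kernel}
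We have $z\le c$ and $f_1(Z_1)\ge3z/4$. If $t>z$, then $f_1(T_1)\ge t-0.26(t-z)$.
\end{Claim}

\begin{proof}
This is clear for $t\le c$, so let $w=t-c\ge1$. We have $f_1(Z_1)\ge(1-A)z$ and
$$\gamma\ge f_1(T_1)\ge(1-A)z+\tfrac34(t-z).$$
If $z\ge c+1$, this gives $A(c+1)\ge\kappa+\frac34(w-1)\ge0.9w/k$. But $c+1<2r/k$, and so $A(c+1)<w/(2k)$. Thus $z\le c$. Now $Az\le w/(4k)\le(t-z)/400$, which gives the last inequality.
\end{proof}

Next we show that the other defects have closed sets of sizes $z$ and $t$.

\begin{Claim}\label{extend}
Let $b\ne1$ and $(x,y)\in\{(0,z),(z,t)\}$. Let $X\subset V$ be $\frac34$-closed for $f_b$, where $|X|=x$, $|V|\ge y$ and $f_b(V)\le(|V|-y+1)/14$. Then there is a $\frac34$-closed set of size $y$ between $X$ and $V$.
\end{Claim}

\begin{proof}
We may assume that $s=y-x\ge1$. If there is no such set, take $W$ from Lemma~\ref{closed}(b) and put $K_b=X\cup W$. This set has size $y+1$ and defect at least $\frac23(s+1)$.

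Let $K_1$ be a set of size $y+1$ that contains $Z_1$ in the first case and $T_1$ in the second. By Claim~\ref{kernel}, $f_1(K_1)\ge y-0.26s$. Choose the remaining sets of size $y+1$ arbitrarily. The sum of the defects minus $y+1$ is then at least
$$\tfrac23(s+1)-0.26s-1>\tfrac1{20},$$
contrary to \eqref{nogain}.
\end{proof}

Since $y\le4\gamma/3$, both numerical conditions on $V$ hold automatically if $|V|\ge16\gamma$.

\subsection{Keeping many parts diverse}

Fix a defect $f$ and a set $R\subset[r]$. Starting from $R$, add the remaining elements one at a time, always choosing one that increases $f$ the most. Let $d_i$ be the increase caused by $i$. We call the sets arising in this process, including $R$ itself, {\it $R$-segments}. The $\lambda$-closure of a segment is obtained by continuing the process for as long as the increases exceed $\lambda$, so it is again a segment. Put
$$\nu(R)=r-|\cl_\beta(R)\setminus R|.$$
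Thus $\nu(\emptyset)=r-|\cl_\beta(\emptyset)|$, and $\nu(R)=|R|$ if $\cl_\beta(R)=[r]$.

\begin{Claim}\label{segments}
With $\nu=\nu(R)$, the following hold.
\begin{itemize}
\item[(a)] $\nu\ge c+1$.
\item[(b)] $f(\cl_{3/4}(R))\le2\beta(\nu-c)$.
\item[(c)] If $P\subset\cl_\beta(R)$ is an $R$-segment and $\eta>0$, then at most $(\nu-c)\beta/\eta$ elements $i\notin P$ satisfy $f(i\mid P)>\beta+\eta$.
\item[(d)] If $|R|\le10\gamma$, then some $\frac34$-closed $R$-segment $P$ satisfies $16\gamma\le|P\setminus R|\le19\gamma$.
\end{itemize}
\end{Claim}

\begin{proof}
By \eqref{budget},
$$f(R)+\sum_{i\in\cl_\beta(R)\setminus R}(d_i-\beta)\le\gamma-(r-\nu)\beta\le(\nu-c)\beta,$$
and all terms of the sum are positive. This gives (a), since $\nu=r$ when the sum is empty. For (b), note that $d_i\le2(d_i-\beta)$ when $d_i>3/4$. Each element counted in (c) lies in $\cl_\beta(R)$ and has $d_i\ge f(i\mid P)>\beta+\eta$. For (d), take the $\frac34$-closure of the segment with $\lceil16\gamma\rceil$ added elements. Closing adds at most $4\gamma/3$ elements.
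\end{proof}

Given $Z\subset T$, call an element $i\notin T$ {\it free} if
$$f(i\mid Z)\le\beta\qquad\text{and}\qquad f(i\mid T)\le\beta+A.$$
Put $p=\lceil4\gamma\rceil$. By \eqref{range}, $2p<10\gamma<r/10$.

\begin{Claim}\label{main}
For each of the $k$ defects there are sets $Z\subset T\subset Y$ with the following properties.
\begin{itemize}
\item[(1)] The set $Z$ is $(1-A)$-closed of size $z$, and $T$ is $\frac34$-closed of size $t$. For $f_1$ these sets are $Z_1$ and $T_1$.
\item[(2)] The set $Y$ is $\frac14$-closed, the number $q=r-|Y|$ satisfies $c+1\le q\le2p$, and all elements outside $Y$ are free.
\item[(3)] The set $E=T\cup\{i\notin T:f(i\mid T)>\beta+1-\gamma/q\}$ lies in $Y$ and has size at most $r/2$.
\end{itemize}
\end{Claim}

\begin{proof}
We start with two observations. First, it is enough to find $Z,T$ as in (1) with at least $2p$ free elements. Indeed, Lemma~\ref{closed}(a) then gives a $\frac14$-closed set $Y$ of size $r-p$ that contains $T$ and all elements that are not free. Since $1-\gamma/p\ge3/4$, we have $E=T$.

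Second, if $c+1\le q\le2p$, then $q-\gamma=q-c-1+\kappa\ge\kappa(q-c)$. So \eqref{range} gives
\begin{equation}\label{count}
\frac{(q-c)\beta}{1-\gamma/q}\le\frac{q\beta}\kappa\le\frac54q<13\gamma.
\end{equation}

For $f_1$, put $Y=\cl_\beta(\emptyset)$. It contains $T_1$, all elements outside it are free, and $q=\nu(\emptyset)\ge c+1$. If $q\ge2p$, we use the first observation. Otherwise (2) holds and $E\subset Y$. Claim~\ref{segments}(c) with $P=T_1$, together with \eqref{count}, gives $|E|\le t+13\gamma<r/2$.

Now consider $f_b$ with $b\ne1$. Let $B$ be an inclusion-minimal set with $\cl_\beta(B)=[r]$, and put $\rho=|B|$. By Claim~\ref{segments}(a), $\rho\ge c+1$. For $v\in B$ let
$$D_v=[r]\setminus\cl_\beta(B\setminus\{v\}).$$
By minimality, $v\in D_v$. The complement of any union of sets $D_v$ is $\beta$-closed. We distinguish three cases.

\medskip
{\it Case 1: $|D_v|\ge r/2$ for some $v$.} The set $V=\cl_{3/4}(B\setminus\{v\})$ is disjoint from $D_v$. We have $|V|\ge\rho-1$, and Claim~\ref{segments}(b) gives
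$$f(V)\le2\beta(\rho-c)\le(\rho-c)/28.$$
Since $z\le c$, Claim~\ref{extend} provides a $\frac34$-closed set $Z\subset V$ of size $z$.

Suppose that $\rho-c\ge2(t-c)$. Then $|V|-t+1\ge(\rho-c)/2$, and Claim~\ref{extend} also provides $T$ between $Z$ and $V$. All elements of $D_v$ are free, and we are done.

Otherwise $t>c$ and $\rho<2t<3\gamma$. Take a $B$-segment $P$ from Claim~\ref{segments}(d). It contains $V$, so Claim~\ref{extend} provides $T$ between $Z$ and $P$. Every $i\in D_v$ satisfies $f(i\mid Z)\le\beta$. Hence it is free unless $i\in P$ or $f(i\mid P)>\beta+A$. By Claim~\ref{segments}(c), the number of such exceptions is at most
$$|P|+\frac{(\rho-c)\beta}A\le22\gamma+8\beta r<0.31r.$$
More than $0.19r>2p$ free elements remain.

\medskip
{\it Case 2: all $D_v$ have size less than $r/2$, and their union has size at least $2p$.} Adding the sets $D_v$ one by one, we find a union $Q$ of some of them with $2p\le|Q|<2p+r/2$. Its complement $V$ is $\beta$-closed, and $|V|>0.4r>16\gamma$. Two applications of Claim~\ref{extend} give $Z\subset T\subset V$. All elements of $Q$ are free.

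\medskip
{\it Case 3: the union $Q$ of all $D_v$ has size $q<2p$.} Since $B\subset Q$, we have $\cl_\beta(Q)=[r]$ and $q=\nu(Q)\ge c+1$. Put $Y=[r]\setminus Q$, and take a $Q$-segment $P$ from Claim~\ref{segments}(d). The set $V=P\cap Y$ is $\frac34$-closed and has at least $16\gamma$ elements. Two applications of Claim~\ref{extend} give $Z\subset T\subset V$.

Since $Y$ is $\beta$-closed and contains $T$, property (2) holds and $E\subset Y$. An element of $E$ either lies in $P$ or satisfies $f(i\mid P)>\beta+1-\gamma/q$. By Claim~\ref{segments}(c) and \eqref{count}, we get $|E|\le29\gamma+13\gamma<r/2$.
\end{proof}

\subsection{The common star}

For each $b$, let $Z_b,T_b$ be the sets from Claim~\ref{main}. Call $b$ {\it dense} if at least $r/2$ elements $i\notin T_b$ satisfy $f_b(i\mid T_b)>\beta$.

At most one index is dense. Otherwise we could apply \eqref{nogain} with $K_b=T_b$, $s=\lceil r/2\rceil$ and $\eta=\beta$. By \eqref{budget}, its left-hand side would be at least
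$$f_1(T_1)-t+\frac{r\beta}2\ge-\frac t4+\frac\gamma2\ge\frac\gamma6>\frac1{20}.$$
Let $b^*$ be the dense index, or any index if there is none. From now on, $q$ denotes the number that Claim~\ref{main} gives for $b^*$. Put
$$H=\max\{1/4,\ \gamma/q-\beta\}.$$
Since $\gamma<c+1\le q$, we have $0\le A\le\frac14\le H\le\tau$. For every $b$ we construct a flag
$$Z_b\subset T_b\subset X_b\subset Y_b\subset[r]$$
with sizes $z,\ t,\ r-4p,\ r-q,\ r$ and heights $0,\ A,\ \frac14,\ H,\ \tau$.

For $b=b^*$, take $Y_b$ and $E$ from Claim~\ref{main}. Both $r-4p-|E|$ and $4p-q$ are at least $4\gamma$. So Lemma~\ref{closed}(a) gives a $\frac14$-closed set $X_b$ of size $r-4p$ between $E$ and $Y_b$.

For $b\ne b^*$, let $E'$ consist of $T_b$ and all $i\notin T_b$ with $f_b(i\mid T_b)>\beta$. Then $|E'|\le t+r/2$, and so $r-4p-|E'|\ge4\gamma$. Lemma~\ref{closed}(a) gives a $\frac14$-closed set $X_b\supset E'$ of size $r-4p$. Since $4p-q\ge q$, the same lemma gives a $(\gamma/q)$-closed set $Y_b\supset X_b$ of size $r-q$.

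It remains to check \eqref{flag}. We omit the index $b$.
\begin{itemize}
\item If $i\in T\setminus Z$, then $f(i\mid Z)\le1-A$.
\item If $i\in X\setminus T$, then $f(i\mid Z)\le f(i\mid T)\le3/4$.
\item If $i\in Y\setminus X$, then $i$ lies outside $E$ or $E'$, respectively. Hence
$$f(i\mid Z)\le f(i\mid T)\le\min\{3/4,\ \beta+1-\gamma/q\}=1-H.$$
Also, $f(i\mid X)\le1/4\le1-H+1/4$.
\item If $i\notin Y$, then $i$ is free, which gives the conditions for $Z$ and $T$. Further, $f(i\mid X)\le1/4\le\beta+1/4$ and $f(i\mid Y)\le\max\{1/4,\gamma/q\}\le\beta+H$.
\end{itemize}
By Lemma~\ref{star}, the exponent $\tau$ is attained. This contradiction proves Theorem~\ref{thm3}.

\end{document}
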